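\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\phi}{\varphi}

\title{Canonical extensions of proximity lattices without polarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of van Gool's theorem that a join-strong proximity lattice has a unique $\pi$-canonical extension. It needs neither distributivity nor the Axiom of Choice, and it dispenses with the theory of polarities. Join-strongness enters in a single step, and turns out to be necessary.
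\end{abstract}

\section*{Introduction}
\emph{Proximity lattices} describe a stably compact space by means of a lattice with one extra binary relation. They go back to Michael Smyth \cite{Smyth} and to Achim Jung and Philipp S\"underhauf \cite{JS}.

\emph{Canonical extensions} originate in the work of Bjarni J\'onsson and Alfred Tarski \cite{JT} on Boolean algebras, and were constructed for all bounded lattices by Mai Gehrke and John Harding \cite{GH}. Sam van Gool \cite{vG} brought the two subjects together. His main theorem says that every join-strong proximity lattice, distributive or not, has a $\pi$-canonical extension, unique up to isomorphism.

The proof in \cite{vG} quotes an existence and uniqueness theorem for the lattice of Galois-closed sets of a polarity \cite{Gehrke}, and then translates between that theorem and the axioms of a canonical extension. Tom\'a\v{s} Jakl \cite{Jakl} recovered the distributive case from his canonical extensions of frames, which rest on the same theorem, as does their generalisation in \cite{JaklSuarez}. For lattices without a proximity relation there are other constructions. Andrew Moshier and Peter Jipsen \cite{MJ} use intersections of open filters in the space of filters, and Maria Jo\~ao Gouveia and Hilary Priestley \cite{GP} avoid Galois connections by working in an iterated filter completion.

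In this paper we prove the full theorem directly from the definitions. In the spirit of \cite{MJ}, we represent a lattice element by the set of round filters containing it, form unions along round ideals, and then form intersections. The joins and meets that have to be computed to check denseness and compactness are then ordinary unions and intersections, and each of the two axioms is verified by looking at one point. Uniqueness follows from one meet-preserving map into a power set.

Section~\ref{sec:prox} contains the definitions and the only lemma we need. The theorem is proved in Section~\ref{sec:canext}, where Remark~\ref{rem:compare} says what the proof saves and what it borrows. In the same section we deduce that only join-strong proximity lattices have a $\pi$-canonical extension. No result from the literature is used in the proofs.

\section{Proximity lattices}\label{sec:prox}
\subsection{Definitions}
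Lattices are bounded, finite sets may be empty, and homomorphisms preserve all finite meets and joins. For a relation $R$ on a set $L$ and $S\subseteq L$, put
\[ R[S]:=\{a \mid sRa \text{ for some } s\in S\},\qquad R^{-1}[S]:=\{a\mid aRs\text{ for some }s\in S\}. \]
We omit the braces when $S$ is a singleton. The terminology below is that of \cite{vG}.

\begin{dfn}
A lattice $\bL$ with a relation $R$ on its underlying set $L$ is a {\bf proximity lattice} if the following hold for all $a,b\in L$ and all finite $A,B\subseteq L$.
\begin{enumerate}
\item[(P1)] $aRb$ if and only if $aRc$ and $cRb$ for some $c\in L$.
\item[(P2)] $\bigvee A\,R\,b$ if and only if $cRb$ for all $c\in A$.
\item[(P3)] $a\,R\,\bigwedge B$ if and only if $aRc$ for all $c\in B$.
\end{enumerate}
It is {\bf join-strong} if, for finite $B$, whenever $a\,R\,\bigvee B$ we have $a\,R\,\bigvee B'$ for some finite $B'\subseteq R^{-1}[B]$. It is {\bf meet-strong} if the opposite proximity lattice $(\bL^\op,R^{-1})$ is join-strong.
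\end{dfn}

Thus $R$ is transitive and admits interpolation. Moreover, $a'\le a$ and $aRb$ imply $a'Rb$, by (P2) for $A=\{a',a\}$.

\subsection{Round filters and round ideals}
\begin{dfn}
A {\bf round filter} of a proximity lattice $(\bL,R)$ is a non-empty set $F\subseteq L$ such that $R[F]\subseteq F$ and any $a,b\in F$ admit $c\in F$ with $cRa$ and $cRb$. A {\bf round ideal} is a round filter of $(\bL^\op,R^{-1})$. Neither is required to be a proper subset of $L$.
\end{dfn}

For $S,T\subseteq L$, put
\begin{align*}
F_S&:=\{a\mid \textstyle\bigwedge S'\,R\,a\text{ for some finite }S'\subseteq S\},\\
I_T&:=\{a\mid a\,R\,\textstyle\bigvee T'\text{ for some finite }T'\subseteq T\}.
\end{align*}
The following facts are standard (cf.\ \cite{JS}, \cite{vG}).

\begin{lem}\label{lem:round}
Let $(\bL,R)$ be a proximity lattice.
\begin{enumerate}
\item If $F$ is a round filter, then $R[F]=F$, and a finite set $A$ is contained in $F$ if and only if $\bigwedge A\in F$.
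\item $F_S$ is a round filter containing $R[S]$. In particular, $R[a]=F_{\{a\}}$ is a round filter.
\end{enumerate}
The order-dual statements hold for round ideals, $I_T$ and $R^{-1}[a]$.
\end{lem}
\begin{proof}
(1) By induction and transitivity, a finite set $A$ is contained in $F$ if and only if some $c\in F$ satisfies $cRa$ for all $a\in A$. For singletons this says $F=R[F]$. In general, by (P3), it says that $A\subseteq F$ if and only if $\bigwedge A\in R[F]=F$.

(2) The set $F_S$ contains $\top$ and $R[S]$, and $R[F_S]\subseteq F_S$ by transitivity. Given $a,b\in F_S$, the union $S'$ of two witnessing sets satisfies $\bigwedge S'\,R\,(a\wedge b)$. Interpolate to get $\bigwedge S'\,R\,c\,R\,(a\wedge b)$. Then $c\in F_S$, $cRa$ and $cRb$.
\end{proof}

\section{Canonical extensions}\label{sec:canext}
\subsection{Definition}
\begin{dfn}[\cite{vG}, Definition 2.2]\label{def:canext}
Let $(\bL,R)$ be a proximity lattice and $k:\bL\to\bD$ a function into a complete lattice. The {\bf round filter elements} of $\bD$ are the meets $\bigwedge k[F]$ with $F$ a round filter, and the {\bf round ideal elements} are the joins $\bigvee k[I]$ with $I$ a round ideal. The function $k$ is
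\begin{enumerate}
\item {\bf $R$-dense} if, whenever $u\nleq v$ in $\bD$, some round filter element $x\le u$ and some round ideal element $y\ge v$ satisfy $x\nleq y$;
\item {\bf $R$-compact} if, whenever $S,T\subseteq L$ and $\bigwedge k[R[S]]\le\bigvee k[R^{-1}[T]]$, some finite $S'\subseteq S$ and $T'\subseteq T$ satisfy $\bigwedge S'\,R\,\bigvee T'$;
\item {\bf $R$-join-preserving} if $k(a)=\bigvee k[R^{-1}[a]]$ for every $a\in L$.
\end{enumerate}
A {\bf $\pi$-canonical extension} is a homomorphism with these three properties. A {\bf $\sigma$-canonical extension} is defined in the same way, with the equation in (3) replaced by $k(a)=\bigwedge k[R[a]]$.
\end{dfn}

\subsection{Existence and uniqueness}
\begin{thm}[\cite{vG}, Propositions 2.8 and 2.9, Remark 2.10]\label{thm:main}
Every join-strong proximity lattice $(\bL,R)$ has a $\pi$-canonical extension $h:\bL\to\bC$. For any $\pi$-canonical extension $k:\bL\to\bD$ there is a unique complete lattice isomorphism $\phi:\bD\to\bC$ with $\phi\circ k=h$. The same holds for meet-strong proximity lattices and $\sigma$-canonical extensions.
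\end{thm}

A function $\bL\to\bD$ is a $\sigma$-canonical extension of $(\bL,R)$ exactly when, read as a function $\bL^\op\to\bD^\op$, it is a $\pi$-canonical extension of $(\bL^\op,R^{-1})$. So it is enough to treat the $\pi$-case, which is done in the next two propositions.

Let $(\bL,R)$ be any proximity lattice and $X$ its set of round filters. For $a\in L$ and a round ideal $I$, put
\[ h(a):=\{F\in X\mid a\in F\},\qquad U_I:=\bigcup_{a\in I}h(a)=\{F\in X\mid F\cap I\neq\emptyset\}. \]
Let $\bC$ consist of all intersections of sets $U_I$, including the empty intersection $X$. Under inclusion, $\bC$ is a complete lattice whose meets are intersections. We have
\begin{equation}\label{eq:basic}
h(a)=U_{R^{-1}[a]}\in\bC\qquad\text{and}\qquad \bigvee h[I]=U_I .
\end{equation}
The first equation holds because $R[F]=F$ for $F\in X$. The second holds because the union $U_I$ already belongs to $\bC$.

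\begin{prop}\label{prop:exist}
The function $h:\bL\to\bC$ is $R$-dense, $R$-compact and $R$-join-preserving, and it preserves finite meets. If $(\bL,R)$ is join-strong, it also preserves finite joins.
\end{prop}
\begin{proof}
By \eqref{eq:basic}, $h$ is $R$-join-preserving. By Lemma~\ref{lem:round}(1), it preserves finite meets, and hence the order.

\emph{$R$-dense.} Let $u\nsubseteq v$ in $\bC$, and take $F\in u\setminus v$. By the definition of $\bC$, there is a round ideal $I$ with $v\subseteq U_I$ and $F\notin U_I$. Put
\[ x:=\bigwedge h[F]=\{G\in X\mid F\subseteq G\},\qquad y:=\bigvee h[I]=U_I. \]
Every set $U_J$ is an up-set of $(X,\subseteq)$, hence so is $u$. Thus $x\subseteq u$. Also $v\subseteq y$ and $F\in x\setminus y$.

\emph{$R$-compact.} Suppose $\bigwedge h[R[S]]\subseteq\bigvee h[R^{-1}[T]]$. By Lemma~\ref{lem:round}(2) and its dual,
\[ F_S\in\bigwedge h[R[S]]\subseteq\bigvee h[R^{-1}[T]]\subseteq\bigvee h[I_T]=U_{I_T}. \]
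So there is $a\in F_S\cap I_T$, that is, $\bigwedge S'\,R\,a\,R\,\bigvee T'$ for some finite $S'\subseteq S$ and $T'\subseteq T$. Hence $\bigwedge S'\,R\,\bigvee T'$.

\emph{Finite joins.} Let $(\bL,R)$ be join-strong and $B\subseteq L$ finite. Since $h$ preserves the order and $\bigvee h[B]$ is an intersection of sets $U_I$, it suffices to show that $\bigvee h[B]\subseteq U_I$ implies $h(\bigvee B)\subseteq U_I$. If $aRb$ with $b\in B$, then $R[a]\in h(b)\subseteq U_I$, so $a\in R^{-1}[I]=I$. Thus $R^{-1}[B]\subseteq I$. If now $c\,R\,\bigvee B$, join-strongness gives $c\,R\,\bigvee B'$ for a finite $B'\subseteq I$, so $c\in I$ by the dual of Lemma~\ref{lem:round}(1). Therefore $h(\bigvee B)=U_{R^{-1}[\bigvee B]}\subseteq U_I$.
\end{proof}

\begin{prop}\label{prop:unique}
If a function $k:\bL\to\bD$ into a complete lattice is $R$-dense, $R$-compact and $R$-join-preserving, then there is a unique complete lattice isomorphism $\phi:\bD\to\bC$ with $\phi\circ k=h$.
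\end{prop}
\begin{proof}
Define a map from $\bD$ to the power set of $X$ by
\[ \phi(u):=\{F\in X\mid \textstyle\bigwedge k[F]\le u\}. \]
It sends arbitrary meets to intersections. We claim that, for every round ideal $I$,
\begin{equation}\label{eq:phi}
\phi\bigl(\textstyle\bigvee k[I]\bigr)=U_I.
\end{equation}
If $a\in F\cap I$, then $\bigwedge k[F]\le k(a)\le\bigvee k[I]$. Conversely, let $\bigwedge k[F]\le\bigvee k[I]$. As $F=R[F]$ and $I=R^{-1}[I]$, $R$-compactness gives $\bigwedge S'\,R\,\bigvee T'$ for some finite $S'\subseteq F$ and $T'\subseteq I$. Then $\bigvee T'\in F\cap I$ by Lemma~\ref{lem:round}(1) and its dual. This proves \eqref{eq:phi}.

If $u\nleq v$, the elements $x$ and $y$ given by $R$-denseness satisfy
\[ x\le u,\quad x\nleq v\qquad\text{and}\qquad v\le y,\quad u\nleq y. \]
The first pair shows that $\phi(u)\nsubseteq\phi(v)$, so $\phi$ is an order embedding. The second pair shows that every $v\in\bD$ is the meet of the round ideal elements above it. By \eqref{eq:phi}, the image of $\phi$ therefore consists exactly of the intersections of sets $U_I$. So $\phi$ is an order isomorphism onto $\bC$, and hence preserves all joins and meets.

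Finally, $\phi(k(a))=\phi(\bigvee k[R^{-1}[a]])=U_{R^{-1}[a]}=h(a)$. These values determine the isomorphism, since every element of $\bD$ is a meet of joins of elements $k(a)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}[On the relation to earlier proofs]\label{rem:compare}
The members of $\bC$ are the Galois-closed sets of \cite{vG}; what is simpler is the verification. In \cite{vG}, the lattice comes from a Galois connection and its closure operator, together with two generating maps $f$ and $g$ on round filters and round ideals. The characterisation of this structure is quoted without proof (Theorem 2.5 there). One must then show that $f(F)=\bigwedge h[F]$ and $g(I)=\bigvee h[I]$ (Lemma 2.7), and restate the axioms so that the characterisation applies (Propositions 2.3 and 2.4).

Here $h$ is defined first, and the lattice is generated from it. The Galois connection and the maps $f$ and $g$ never appear, so no lemma is needed to identify them. Denseness comes from picking a point of $u\setminus v$. For uniqueness we only have to see that a meet-preserving embedding has the right image, so no inverse map is constructed.

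The sets $F_S$ and $I_T$, their use for compactness, and the use of $R[a]$ to test membership of a round ideal are taken from Proposition 2.3 and Lemma 2.6 of \cite{vG}. Representing an element by the generators below it, as $\phi$ does, is a classical device, familiar from concept lattices \cite{Wille}. When $R$ is the lattice order, $\bC$ is the lattice of F-saturated sets of \cite{MJ}.
\end{rem}

\subsection{Strongness and reflexivity}
Join-strongness was used only for the preservation of finite joins. It plays the same role for the map $a\mapsto R^{-1}[a]$ into the lattice of round ideals (cf.\ \cite{Kawai}, Section 5.1). It cannot be weakened.

\begin{cor}\label{cor:necessary}
A proximity lattice has a $\pi$-canonical extension if and only if it is join-strong.
\end{cor}
\begin{proof}
One direction is Theorem~\ref{thm:main}. If a $\pi$-canonical extension exists, then $h$ is a homomorphism by Proposition~\ref{prop:unique}. Let $a\,R\,\bigvee B$ with $B$ finite, and put $T:=R^{-1}[B]$. By (P1), $T=R^{-1}[T]\subseteq I_T$, so \eqref{eq:basic} gives $h(b)\subseteq U_{I_T}$ for all $b\in B$. Hence
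\[ R[a]\in h\bigl(\textstyle\bigvee B\bigr)=\bigvee h[B]\subseteq U_{I_T}. \]
Thus $a\in R^{-1}[I_T]=I_T$, which is what join-strongness requires.
\end{proof}

The same point $R[a]$ of $X$ detects when the two kinds of extension agree, as van Gool observed for proximity lattices that are both join-strong and meet-strong.

\begin{cor}[cf.\ \cite{vG}, Proposition 2.11]
The $\pi$-canonical extension of a join-strong proximity lattice is also $\sigma$-canonical if and only if $R$ is reflexive.
\end{cor}
\begin{proof}
We always have $R[a]\in\bigwedge h[R[a]]$. If this meet equals $h(a)$, then $a\in R[a]$. Conversely, if $aRa$, then $h(a)$ is the least member of $h[R[a]]$, and so equals its meet.
\end{proof}

\section*{Conclusion}
The canonical extension of a join-strong proximity lattice can be built and characterised using only unions and intersections of sets of round filters. The proof also bears on a question from the conclusion of \cite{vG}, about extensions of proximity lattices that satisfy no strongness axiom. By Propositions~\ref{prop:exist} and~\ref{prop:unique}, the three conditions of Definition~\ref{def:canext} have exactly one solution, up to isomorphism, for \emph{every} proximity lattice. This solution always preserves finite meets, and by Corollary~\ref{cor:necessary} it preserves finite joins precisely in the join-strong case.

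\end{document}
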